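\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[The parabolic Hilbert commutator]{A short proof of the lower bound for the parabolic Hilbert commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oikari's inequality
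\[
\Norm{b}{\BMO_{\gamma}(\R^2)}\lesssim \Norm{[b,H_{\gamma}]}{L^p(\R^2)\to L^p(\R^2)}
\]
for the Hilbert transform $H_\gamma$ along the parabola and complex-valued, locally integrable $b$. One change of variables, with a polynomial Jacobian, bounds the mean oscillation of $b$ by the commutator applied to six explicit functions. There is no large parameter, error term or case distinction. A variant recovers the theorem of Li and Zeng on monomial curves in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma(t)=(t,t^2)$ and $b\in L^1_{\loc}(\R^2;\mathbb{C})$. The commutator $[b,H_\gamma]h=bH_\gamma h-H_\gamma(bh)$ of $b$ with the Hilbert transform along $\gamma$ is given by
\begin{equation}\label{eq:comm}
[b,H_\gamma]h(z)=p.v.\int_{\R}\big(b(z)-b(z-\gamma(t))\big)\,h(z-\gamma(t))\frac{\ud t}{t}.
\end{equation}
Write $\calR_\gamma$ for the family of rectangles $I\times J$ with $\ell(J)=\ell(I)^2$, and put
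\[
\Norm{b}{\BMO_\gamma(\R^2)}=\sup_{Q\in\calR_\gamma}\fint_Q|b-\ave{b}_Q|.
\]
Bongers, Guo, Li and Wick \cite{BGLW} showed that $\Norm{[b,H_\gamma]}{L^p\to L^p}\lesssim\Norm{b}{\BMO_\gamma}$ for $1<p<\infty$, and left the converse open. Oikari \cite{Oik22} established the converse, and with it the equivalence of the two norms. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Oikari]\label{thm:main}
Let $b\in L^1_{\loc}(\R^2;\mathbb{C})$ and $1<p<\infty$. Then
\[
\Norm{b}{\BMO_{\gamma}(\R^2)}\lesssim\Norm{[b,H_{\gamma}]}{L^p(\R^2)\to L^p(\R^2)}.
\]
\end{thm}

The proof is in Section \ref{sec:proof}. It uses only a change of variables, Fubini's theorem and H\"older's inequality, and it gives an absolute constant.

\vspace{0.2cm}

The difficulty is that \eqref{eq:comm} compares the values of $b$ only at points joined by a parabola. Oikari connects a rectangle $Q$ to a distant translate $P$ by two parabolic arcs that meet in an intermediate set $W$. He then runs the approximate weak factorization of Hyt\"onen \cite{Hyt} from $Q$ to $P$ and back. This requires asymptotics for the geometry of $W$ as the distance grows, auxiliary functions adapted to the corners of the rectangles, and the absorption of an error term. Li, Martikainen and Oikari \cite{LMO} carried the method over to the remaining monomial curves in the plane.

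The closest earlier proof, and the simplest that we know of, is that of Li and Zeng \cite{LZ}, which covers monomial curves in every dimension. They join $x\in Q$ to $y\in P$ by a chain of arcs, take the parameters of the arcs as variables of integration, and telescope $b(x)-b(y)$ along the chain. The Jacobian of this substitution does not match the kernel of $H_\gamma$. They therefore move $P$ far away, so that the quotient of the two is nearly constant. The resulting error is absorbed by two separate arguments, according to the size of the subset of $P$ on which $|b-\ave{b}_Q|$ is large.

We keep the two arcs of \cite{Oik22}, where their Jacobian is also computed, and the telescoping of \cite{LZ}. What we add is that nothing has to be approximated. For the parabola, the quotient of the Jacobian and the kernel is a \emph{polynomial} in the first coordinates of the three points of the chain, so it can be moved into the test functions exactly. The model is the identity
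\[
\int_{\R}(b(x)-b(y))h(y)\ud y=x\,[b,H]h(x)-[b,H]\big(y\mapsto yh(y)\big)(x)
\]
for the Hilbert transform $H$ on the line, with kernel $1/(x-y)$. Cancelling a kernel against a polynomial in this way goes back to Coifman, Rochberg and Weiss \cite{CRW}. Janson \cite{Janson} used a Fourier expansion for the same purpose, and in Section \ref{sec:ext} we use his device to treat general monomial curves.

\subsection{Basic notation}
Averages are written $\ave{b}_E=\fint_E b=|E|^{-1}\int_E b$, and $\pi_1(x)=x_1$ is the first coordinate function. We set $\sign\zeta=\overline{\zeta}/|\zeta|$ for $\zeta\neq0$ and $\sign 0=0$. Constants implicit in $\lesssim$ depend at most on the curve and on the Lebesgue exponents.

We apply the commutator only to bounded, compactly supported functions $h$, and we evaluate it only on compact sets disjoint from the support of $h$. There the relevant $|t|$ in \eqref{eq:comm} are bounded above and below, so by Fubini's theorem the integral converges absolutely for almost every $z$. Thus principal values play no role.

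\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Geometry behind the substitution}
We use three fixed rectangles,
\[
Q=[1,2]\times[0,1],\qquad P=[-2,-1]\times[0,1],\qquad W=[-\tfrac34,\tfrac34]\times[0,7].
\]

\begin{lem}\label{lem:sub}
The substitution
\begin{equation}\label{eq:sub}
x=z-\gamma(s),\qquad y=z-\gamma(t)
\end{equation}
is a diffeomorphism from $\{(z,s,t):t>s\}$ onto $\{(x,y):x_1>y_1\}$, and
\[
\ud x\ud y=2(t-s)\ud z\ud s\ud t.
\]
If $x\in Q$ and $y\in P$, then $z\in W$.
\end{lem}

\begin{proof}
Since $\gamma(t)-\gamma(s)=(t-s)(1,t+s)$, the inverse map is given by
\[
t-s=x_1-y_1,\qquad t+s=\frac{x_2-y_2}{x_1-y_1},\qquad z=x+\gamma(s).
\]
The Jacobian has absolute value $|\det(\gamma'(s),\gamma'(t))|=2(t-s)$. If $x\in Q$ and $y\in P$, then $2\le t-s\le4$ and $|t+s|\le\frac12$, so that $|s|\le\frac94$. Hence $|z_1|=\frac12|x_1+y_1+s+t|\le\frac34$ and $0\le z_2=x_2+s^2\le7$.
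\end{proof}

\subsection{Exact separation of variables}

\begin{prop}\label{prop:key}
Let $b\in L^1_{\loc}(\R^2;\mathbb{C})$, $|f|\le1_Q$ and $|g|\le1_P$. Then
\[
\Big|\iint(b(x)-b(y))f(x)g(y)\ud x\ud y\Big|
\le6\sum_{h\in\{f,g\}}\sum_{k=0}^2\int_W\big|[b,H_\gamma](\pi_1^kh)\big|.
\]
\end{prop}

\begin{proof}
Make the substitution \eqref{eq:sub} and write
\[
b(x)-b(y)=(b(z)-b(y))-(b(z)-b(x)).
\]
The double integral becomes $\Lambda(f,g)+\Lambda(g,f)$, where, with $x$ and $y$ as in \eqref{eq:sub},
\[
\Lambda(f,g)=2\int_W\int_{\R}f(x)\Big[\int_{\R}(b(z)-b(y))\,g(y)\,(t-s)\ud t\Big]\ud s\ud z.
\]
In the second term we have interchanged the names of $s$ and $t$, which removes the minus sign. The ordering of $s$ and $t$ is enforced by the supports of $f$ and $g$. Both terms converge absolutely, because $b$ is locally integrable and $(z,s,t)$ stays in a bounded set.

In the bracket $z$ and $x$ are fixed, while $t=z_1-y_1$ and $t-s=x_1-y_1$. Therefore
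\[
(t-s)\ud t=(x_1-y_1)(z_1-y_1)\frac{\ud t}{t}=\big(x_1z_1-(x_1+z_1)y_1+y_1^2\big)\frac{\ud t}{t},
\]
and by \eqref{eq:comm} the bracket equals
\[
x_1z_1\,[b,H_\gamma]g(z)-(x_1+z_1)\,[b,H_\gamma](\pi_1g)(z)+[b,H_\gamma](\pi_1^2g)(z).
\]
The three coefficients have modulus at most $3$, since $|z_1|\le\frac34$ and $|x_1|\le2$ whenever $f(x)\ne0$. Also $\int_{\R}|f(z-\gamma(s))|\ud s\le1$, since $Q$ has width $1$. Thus
\[
|\Lambda(f,g)|\le6\sum_{k=0}^2\int_W\big|[b,H_\gamma](\pi_1^kg)\big|.
\]
The rectangle $P$ also has width $1$ and lies in $\{|x_1|\le2\}$, so the same estimate holds with $f$ and $g$ interchanged.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every rectangle in $\calR_\gamma$ is the image of $Q$ under a map $\Psi(x)=a+(\lambda x_1,\lambda^2x_2)$ with $a\in\R^2$ and $\lambda>0$. From $\Psi(z-\gamma(t))=\Psi(z)-\gamma(\lambda t)$ we get
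\begin{equation}\label{eq:scale}
[b\circ\Psi,H_\gamma](h\circ\Psi)=([b,H_\gamma]h)\circ\Psi,
\end{equation}
so the commutators with $b$ and with $b\circ\Psi$ have the same norm on $L^p$. It is therefore enough to estimate the mean oscillation over $Q$.

With $f=1_Q\sign(b-\ave{b}_P)$ and $g=1_P$ we have
\begin{equation}\label{eq:dual}
\int_Q|b-\ave{b}_Q|\le2\int_Q|b-\ave{b}_P|=\frac{2}{|P|}\iint(b(x)-b(y))f(x)g(y)\ud x\ud y.
\end{equation}
Here $|Q|=|P|=1$, and the six functions $\pi_1^kf$, $\pi_1^kg$, $k=0,1,2$, have $L^p$ norm at most $4$. Proposition \ref{prop:key} and H\"older's inequality give
\[
\fint_Q|b-\ave{b}_Q|\le 288\,|W|^{1-\frac1p}\,\Norm{[b,H_\gamma]}{L^p\to L^p},
\]
and $|W|^{1-\frac1p}\le11$.
\end{proof}

\section{Extensions}\label{sec:ext}

This section is not needed for Theorem \ref{thm:main}. It shows that the error term can also be avoided when the Jacobian is not a polynomial.

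\subsection{Monomial curves}
Let $0<\beta_1<\dots<\beta_d$, and let $\varepsilon,\delta\in\{-1,1\}^d$ satisfy $\varepsilon_k\neq\delta_k$ for some index $k$, which we fix. From now on $\gamma:\R\to\R^d$ is the monomial curve with components
\[
\gamma_i(t)=\varepsilon_i|t|^{\beta_i}\quad(t>0),\qquad\gamma_i(t)=\delta_i|t|^{\beta_i}\quad(t\le0).
\]
The commutator is again given by \eqref{eq:comm}. The family $\calR_\gamma$ now consists of the boxes with side lengths $\lambda^{\beta_1},\dots,\lambda^{\beta_d}$ along the coordinate axes, $\lambda>0$, and it defines $\BMO_\gamma(\R^d)$ as before. The following theorem is due to Li and Zeng \cite{LZ}; the planar case is from \cite{Oik22,LMO}.

\begin{thm}\label{thm:mono}
Let $b\in L^1_{\loc}(\R^d;\mathbb{C})$ and $1<p<\infty$. Then
\[
\Norm{b}{\BMO_\gamma(\R^d)}\lesssim\Norm{[b,H_\gamma]}{L^p(\R^d)\to L^p(\R^d)}.
\]
\end{thm}

\begin{proof}
The functions $\tau^{\beta_i-1}$ are linearly independent on $(0,\infty)$, so the vectors $\gamma'(\tau)$, $\tau>0$, span $\R^d$. By the inverse function theorem,
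\[
\Phi(t)=\gamma(t_1)+\dots+\gamma(t_d)
\]
maps some open box $U=U_1\times\dots\times U_d$, with compact closure in $(0,\infty)^d$, diffeomorphically onto an open set $V$. After shrinking $U$ we may assume that
\begin{equation}\label{eq:small}
\sum_{i}\diam\gamma(U_i)<\min_j\dist(0,\gamma(U_j)).
\end{equation}
Fix $v\in V$ and a closed box $Q\in\calR_\gamma$ so small that, with $P=Q-v$, the difference set $Q-P$ lies in $V$. The identity \eqref{eq:scale} holds for $\Psi(x)=a+(\lambda^{\beta_i}x_i)_{i=1}^d$, so this one box suffices. By \eqref{eq:dual}, we need only bound
\[
B=\iint(b(x)-b(y))f(x)g(y)\ud x\ud y,\qquad|f|\le1_Q,\quad|g|\le1_P.
\]

Choose $w\in C_c^\infty(U)$ equal to $t_1\cdots t_d\,|\det D\Phi(t)|$ on the compact set $(\Phi|_U)^{-1}(Q-P)$, and extend it by zero. Substituting $y=x-\Phi(t)$ gives
\[
B=\int_U\int_{\R^d}\big(b(x)-b(x-\Phi(t))\big)f(x)\,g(x-\Phi(t))\,w(t)\ud x\frac{\ud t}{t_1\cdots t_d}.
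\]
Telescope the difference along the points $x-\sum_{i\le j}\gamma(t_i)$, $0\le j\le d$. In the $j$th of the $d$ resulting terms, freeze $t_i\in U_i$ for $i\neq j$ and put $z=x-\sum_{i<j}\gamma(t_i)$. It suffices to bound, uniformly in the frozen variables,
\begin{equation}\label{eq:link}
\int_{\R^d}\int_{\R}\big(b(z)-b(z-\gamma(t_j))\big)F(z)\,G(z-\gamma(t_j))\,w(t)\frac{\ud t_j}{t_j}\ud z,
\end{equation}
where $F=f(\,\cdot+\sum_{i<j}\gamma(t_i))$ and $G=g(\,\cdot-\sum_{i>j}\gamma(t_i))$.

This integral converges absolutely even without the factor $w$. Indeed, if $t_j\in\R$ and $F(z)G(z-\gamma(t_j))\neq0$, then $\Phi(t)\in Q-P$, so $\Phi(t)=\Phi(u)$ for some $u\in U$. Then $\gamma(t_j)=\gamma(u_j)+\sum_{i\ne j}(\gamma(u_i)-\gamma(t_i))$, and \eqref{eq:small} bounds $|t_j|$ from above and below.

The component $\gamma_k$ is a bijection of $\R$ and a diffeomorphism away from $0$. Hence $w(t)$ is a smooth, compactly supported function of $\gamma_k(t_j)$, with support and derivatives bounded uniformly in the frozen variables. By Fourier inversion,
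\[
w(t)=\int_{\R}m(\xi)e^{i\xi\gamma_k(t_j)}\ud\xi\quad\text{for all }t_j\in\R,\qquad\Norm{m}{L^1}\lesssim1.
\]
With $e_\xi(z)=e^{i\xi z_k}$ we have $e^{i\xi\gamma_k(t_j)}=e_\xi(z)\,e_{-\xi}(z-\gamma(t_j))$. So \eqref{eq:link} equals
\begin{equation}\label{eq:fourier}
\int_{\R}m(\xi)\int_{\R^d}e_\xi F\cdot[b,H_\gamma](e_{-\xi}G)\ud z\ud\xi,
\end{equation}
whose modulus is at most
\[
\Norm{m}{L^1}\,|Q|^{1-\frac1p}\,|P|^{\frac1p}\,\Norm{[b,H_\gamma]}{L^p\to L^p}\lesssim\Norm{[b,H_\gamma]}{L^p\to L^p}.\qedhere
\]
\end{proof}

\subsection{Off-diagonal}
The argument also gives the H\"older-type lower bound for $p<q$. For earlier results in this range, see \cite{Oik22,Oik23}.

\begin{thm}
Let $\gamma$ be a monomial curve as above, $b\in L^1_{\loc}(\R^d;\mathbb{C})$, $1<p<q<\infty$ and $\alpha=\frac1p-\frac1q$. Then
\[
\sup_{R\in\calR_\gamma}|R|^{-\alpha}\fint_R|b-\ave{b}_R|\lesssim\Norm{[b,H_\gamma]}{L^p(\R^d)\to L^q(\R^d)}.
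\]
\end{thm}

\begin{proof}
Estimating \eqref{eq:fourier} by H\"older's inequality with exponent $q$ gives
\[
\fint_Q|b-\ave{b}_Q|\lesssim\Norm{[b,H_\gamma]}{L^p\to L^q}
\]
for the fixed box $Q$ of the previous proof. For $R=\Psi(Q)$, apply this to $b\circ\Psi$ and note that, by \eqref{eq:scale},
\[
\Norm{[b\circ\Psi,H_\gamma]}{L^p\to L^q}=(|R|/|Q|)^{\alpha}\,\Norm{[b,H_\gamma]}{L^p\to L^q}.\qedhere
\]
\end{proof}

\end{document}
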